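# Multicut-Mimicking Networks of Polynomial Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every hypergraph with $k$ terminals can be contracted to $k\,c^{O(1)}$ hyperedges while preserving all minimum multicut values up to $c$. The exponent is an absolute constant, independent of the rank. The previous bounds were $k\,c^{O(r\log c)}$ for rank $r$ (Cho and Oh) and $k^{O(1)}c^{O(\log c)}$ (Eiben, Sharma and Wahlström). We also show that exact multicut-mimicking networks of polynomial size exist for both edge cuts and vertex cuts, answering a question of Wahlström. The networks can be computed deterministically in time $c^{O(c)}$ times a polynomial in the input size.

## 1. Introduction

Let $H$ be a hypergraph with a set $T$ of $k$ terminals. A *multicut* for a set $\mathcal R$ of terminal pairs is a set of hyperedges whose removal disconnects every pair in $\mathcal R$. A *multicut-mimicking network* for $(H,T,c)$ is a hypergraph, obtained by contracting hyperedges, that preserves the minimum multicut size of every $\mathcal R$ for which this size is at most $c$. It is *minimal* if no further hyperedge can be contracted. An *exact* network preserves all values, with no threshold. The vertex version is analogous, with cuts made of vertices and with deletable terminals.

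### Previous results

Write $r$ for the rank and $\tau$ for the sum of the terminal degrees.

| Source | Setting | Size |
|---|---|---|
| Kratsch and Wahlström [8] | exact, vertex cuts, partitions of $T$ into at most $s$ parts | $O(k^{s+1})$ |
| Wahlström [12] | exact, edge cuts in graphs | $\tau^{O(\log\tau)}$ |
| Cho and Oh [3] | threshold $c$, hypergraphs | $k\,c^{O(r\log c)}$ |
| Eiben, Sharma and Wahlström [6] | threshold $c$, hypergraphs | $k^{O(1)}c^{O(\log c)}$ |
| Eiben, Sharma and Wahlström [6] | exact, vertex cuts | $k^{O(\log k)}$ |

For cuts between just two sets of terminals, $O(kc^3)$ hyperedges suffice [7]. For multicuts, Cho and Oh ask whether $k\,c^{O(\log(rc))}$ is possible. Wahlström [12] asks whether exact networks of polynomial size exist. In November 2026, [6] lists this as open for both edge and vertex cuts, and notes that even $k^{O(\sqrt{\log k})}$ seems to need new methods.

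### New results

**Theorem 1.** For every hypergraph $H$ of total size $p$ and arbitrary rank, every set $T$ of $k$ terminals and every integer $c\ge2$, there is a multicut-mimicking network with $k\,c^{O(1)}$ hyperedges. It can be computed deterministically in time $c^{O(c)}p^{O(1)}$. Every minimal network satisfies the same size bound.

The size is optimal up to the exponent of $c$: consider $k/2$ disjoint terminal pairs, each joined by $c$ parallel edges.

We derive Theorem 1 from results on vertex cuts. Let $G=(V,E)$ be an undirected $n$-vertex graph with $k$ terminals $T\subseteq V$. A *request set* is a set $\mathcal R\subseteq T\times T$. A set $X\subseteq V$ is a *multicut* for $\mathcal R$ if it meets every $s$–$t$ path with $(s,t)\in\mathcal R$. In particular, the request $(t,t)$ forces $t\in X$.

A vertex of $V\setminus T$ is *essential* if it lies in every minimum multicut of some request set. It is *$c$-essential* if this holds for a request set whose minimum multicuts have size at most $c$.

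**Theorem 2.** There is an absolute constant $\alpha$ such that every graph with $k$ terminals has at most $k^\alpha$ essential vertices.

**Theorem 3.** Given $G$, $T$, a set $\Delta\subseteq V$ of deletable vertices and $c\ge2$, one can compute in deterministic time $c^{O(c)}n^{O(1)}$ a set $Z\subseteq\Delta$ of size $k\,c^{O(1)}$ with the following property. Whenever a request set has a multicut $X\subseteq\Delta$ with $|X|\le c$, it has a multicut inside $Z$ of size at most $|X|$.

**Corollary 4.** Every graph has an exact vertex multicut-mimicking network with $k^{O(1)}$ vertices, and an exact edge multicut-mimicking network with $\tau^{O(1)}$ edges.

Our constant $\alpha$ is very large. Our algorithm, like that of [3], takes time exponential in $c$. We therefore do not obtain a polynomial kernel for Multiway Cut, and [6] remains the best construction that runs in polynomial time for unrestricted $c$.

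### Outline and credits

Suppose there are too many essential vertices, and fix a minimum multicut for each. We pass to a region that maximizes the number of essential vertices relative to a potential (Section 3). In this region we find large groups of essential vertices such that no cut belonging to one group splits another group (Sections 4 and 5).

We use these groups twice. First, they show that the boundary of the region is only a constant times larger than the cuts inside it (Section 6). Second, they let us halve the potential while keeping a constant fraction of the essential vertices (Section 7). This contradicts the choice of the region.

The sink copies and Lemma 5 come from Kratsch and Wahlström [8]. Passing to a dense subinstance, and Lemma 13, follow Wahlström [12]. Splitting the terminals along small cuts follows [1, 3]. Section 5 is inspired by work on pure pairs and iterative sparsification [4, 11], but uses no result from those papers.

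## 2. Paths to a minimum multicut

For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. We identify components with their vertex sets. "Disjoint paths" means vertex-disjoint paths.

Form a digraph $\vec G$ by orienting every edge both ways and adding, for each vertex $v$, a sink $v^\circ$ with an arc from each neighbor of $v$. Put $\widehat U=U\cup\{v^\circ:v\in U\}$.

For a set $S$ of nodes of $\vec G$, let $\operatorname{rk}(S)$ be the maximum number of disjoint paths from $T$ to $S$. This is the rank function of a matroid, called a gammoid (see [8]), and it can be evaluated by maximum flow. Write
$$\operatorname{rk}(S\mid S_0)=\operatorname{rk}(S\cup S_0)-\operatorname{rk}(S_0).$$
This quantity is nondecreasing in $S$ and nonincreasing in $S_0$. Truncating paths gives the following fact.

**(M)** If $S_0$ meets every path from $T$ to $S$, then $S_0$ spans $S$.

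**Lemma 5.** Suppose $a\notin T$ lies in every minimum multicut of $\mathcal R$. Let $X$ be one such multicut, and let $C$ be a component of $G-X$ or the empty set. Then $\vec G$ has $|X|+1$ disjoint paths from $T\setminus C$ to $X\cup\{a^\circ\}$. They avoid $C$ and meet $X$ only in their last nodes. In particular, $X\cup\{a^\circ\}\cup(T\cap C)$ is independent.

*Proof.* Every path joining a requested pair meets $X$ and has an end outside $C$. So any subset of $V$ that meets all paths from $T\setminus C$ to $X$ is a multicut.

If the paths do not exist, Menger's theorem gives a set $S$ with $|S|\le|X|$ that meets all paths from $T\setminus C$ to $X\cup\{a^\circ\}$. Then $S\cap V$ is a multicut. Hence $S\subseteq V$, the set $S$ is a minimum multicut, and $a\in S$. A path from $T\setminus C$ that meets $S$ only in $a$ could be redirected just before $a$ to end at $a^\circ$, avoiding $S$. So there is no such path, and $S\setminus\{a\}$ is a smaller multicut, a contradiction.

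Every vertex of $X$ is the end of one of the paths, so no path meets $X$ earlier. The paths start outside $C$, so they avoid $C$. ∎

For each essential vertex $a$, fix such a minimum multicut $X_a$. An *$a$-component* is a component of $G-X_a$. Note that $a\in X_a$.

## 3. An extremal configuration

We use two absolute integer constants, $J$ and $\gamma\ge10^6$, fixed in Section 7. The constants introduced in Sections 3–6 do not depend on them.

A *configuration* is a tuple $(A,Q,F_1,\dots,F_J)$ such that:

- $A$ is a nonempty set of essential vertices, and $A\subseteq Q\subseteq V\setminus T$;
- the sets $F_i$, called *pins*, are possibly empty subsets of $V\setminus Q$;
- for every $a\in A$, each nonempty pin lies in one $a$-component, and different nonempty pins lie in different $a$-components.

For a nonempty set $P$ of essential vertices and $U\subseteq V$, put
$$\partial_PU=N(U)\setminus\bigcap_{a\in P}X_a .$$
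The parameters of a configuration are
$$D=\Big(\bigcap_{a\in A}X_a\Big)\setminus Q,\qquad Y=\partial_AQ=N(Q)\setminus D,\qquad y=|Y|,$$
$$x=\max_{a\in A}|X_a\cap Q|,\qquad \rho_i=\operatorname{rk}(\widehat Q\mid\widehat F_i\cup D).$$

We have $1\le x<y$, because each path of Lemma 5 that ends in $(X_a\cap Q)\cup\{a^\circ\}$ contains a vertex of $N(Q)\setminus X_a\subseteq Y$. We also have
$$1\le\rho_i\le\operatorname{rk}(\widehat Q\mid D)\le y.\tag{1}$$
The last inequality holds because $Y\cup D$ spans $\widehat Q$, by (M). For the first, take $a\in A$ and let $C$ be the $a$-component containing $F_i$, with $C=\emptyset$ if $F_i=\emptyset$. Then $X_a\cup(T\cap C)$ spans $\widehat F_i\cup D$ by (M), but does not span $a^\circ$ by Lemma 5.

Define the *potential*
$$\Phi=y\,x^{16}\prod_{i=1}^J\rho_i^2 .$$
We will prove that every configuration satisfies $|A|<\Phi^\gamma$. This implies Theorem 2. Indeed, let $A$ be the set of all essential vertices, let $Q=V\setminus T$, and let all pins be empty. Then $y\le k$, so $\Phi\le k^{17+2J}$.

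Suppose the claim fails. **Until the end of Section 7, fix a configuration that maximizes $|A|/\Phi^\gamma$.** This maximum is at least $1$, so
$$|A|\ge y^\gamma\ge2^\gamma.\tag{2}$$
Put $R=y/x$. The *density* of a set $P\subseteq A$ is $\nu(P)=|P|/|A|$.

Let $U\subseteq Q$ and $\emptyset\ne P\subseteq A\cap U$. Then $(P,U,F_1,\dots,F_J)$ is a configuration. Its set $D$ contains the old one, so no $\rho_i$ increases. By maximality, for all real $\sigma,\theta>0$,
$$|\partial_PU|\le\sigma y\ \text{ and }\ \max_{a\in P}|X_a\cap U|\le\theta x\quad\Longrightarrow\quad\nu(P)\le(\sigma\theta^{16})^\gamma.\tag{3}$$
One may always take $\theta=1$. We usually bound the boundary using
$$\partial_PU\subseteq Y\cup(N(U)\cap Q).\tag{4}$$

The next lemma shows that intersecting any number of components creates little new boundary.

**Lemma 6.** Let $a_1,\dots,a_m\in A$, with repetitions allowed, and let $C_i$ be an $a_i$-component.

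1. The set $W=Q\cap\bigcap_iC_i$ satisfies $|N(W)\cap Q|\le y$.
2. $\sum_i\big|X_{a_i}\cap Q\cap\bigcap_{j\ne i}C_j\big|\le y$.

*Proof.* Call $B\subseteq V$ *rooted* if there are disjoint paths $p_z$, one for each $z\in N(B)\cap Q$, such that $p_z$ goes from $Y$ to $z$, has all vertices but the first in $Q$, and has all vertices but the last in $B$. A rooted set satisfies $|N(B)\cap Q|\le y$.

Let $B_i=V\setminus(C_i\cup X_{a_i})$. Apply Lemma 5 with $C_i$, take the paths ending in $X_{a_i}\cap Q$, and start each at its last vertex outside $Q$. These paths show that $N(B_i)\cap Q=X_{a_i}\cap Q$ and that $B_i$ is rooted.

We claim that the union of two rooted sets $B,B'$, with paths $p_z,p'_z$, is rooted. Let $z\in N(B\cup B')\cap Q$.

- If $z\in N(B)$, use $p_z$.
- Otherwise $z\in N(B')\setminus N[B]$. Let $u$ be the last vertex of $p'_z$ in $N[B]$, if there is one. Then $u\in N(B)\cap B'$. If $u$ exists and lies in $Q$, use $p_u$ followed by the part of $p'_z$ after $u$. Otherwise use all of $p'_z$.

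The parts taken from the paths $p'_z$ avoid $B\cup(N(B)\cap Q)$, which contains all the paths $p_z$. The vertices $u$ are distinct and lie in $B'$, so no path of $B$ is used twice. This proves the claim.

Thus $B=\bigcup_iB_i$ is rooted. A vertex of $Q$ that lies in every $C_i\cup X_{a_i}$ and in some $X_{a_i}$ belongs to $N(B)\cap Q$, so there are at most $y$ such vertices. They include all of $N(W)\cap Q$. They also include the sets in part 2, which are pairwise disjoint. ∎

## 4. Small separators leave a large cell

For $S\subseteq Q$, the *$S$-cells* are the components of $G[Q\setminus S]$ and the singletons of $S$. Let $K_S(v)$ be the $S$-cell containing $v$.

**Lemma 7.** Let $S\subseteq Q$ with $|S|\le(\sigma-1)y$, and let $L\ge1$. The set
$$P=\{a\in A\setminus S:\ |X_a\cap K_S(a)|\le x/L\}$$
has density at most $2L\big(\sigma(3/L)^{16}\big)^\gamma$.

*Proof.* Select each component of $G[Q\setminus S]$ independently with probability $1/L$, and let $U$ be their union. Each $a\in P$ lies in $U$ with probability $1/L$. Given this, the other selected components contain at most $x/L$ vertices of $X_a$ in expectation. So $|X_a\cap U|\le3x/L$ with conditional probability at least $1/2$.

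For some outcome, at least $|P|/(2L)$ vertices $a\in P\cap U$ satisfy $|X_a\cap U|\le3x/L$. Since $N(U)\cap Q\subseteq S$, the bound follows from (3) and (4). ∎

**Lemma 8.** Let $S\subseteq Q$ with $|S|\le(\sigma-1)y$, let $\emptyset\ne P\subseteq A$, and put $L=100\,\sigma R\,\nu(P)^{-1/\gamma}$. Some $S$-cell contains more than $L^{-9}|P|$ vertices of $P$.

*Proof.* Suppose not. Then $|P|\ge L^9$. By (2), also $|P|^{1/\gamma}\ge y/L$. Hence $|P|=|P|^{1/\gamma}|P|^{1-1/\gamma}\ge yL^7$.

Choose $a_1,\dots,a_m\in P$ independently and uniformly, where $m=\lceil L^4\rceil$. Put
$$S_i=S\cup\bigcup_{j\ne i}(X_{a_j}\cap Q),\qquad K_i=K_{S_i}(a_i).$$
The set $S_i$ is independent of $a_i$, and $|S_i|\le(L^5-1)y$. Call $i$ *good* if all of the following hold:

- (a) $a_i\notin S_i$;
- (b) $|X_{a_i}\cap K_i|>x/L$;
- (c) $|(S_i\setminus S)\cap K_S(a_i)|\le x/(2L)$.

Condition on $S_i$. Then (a) fails with probability at most $L^{-2}$. By Lemma 7, the probability that (a) holds and (b) fails is at most
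$$2L\big(L^5(3/L)^{16}\big)^\gamma/\nu(P)\le2L\cdot L^{-3\gamma}\cdot L^\gamma\le L^{-2}.$$
Each of the at most $mx$ vertices of $S_i\setminus S$ lies in $K_S(a_i)$ with probability at most $L^{-9}$. So (c) fails with probability at most $2mL^{-8}\le L^{-2}$. Fix an outcome with at least $m/2$ good indices.

Let $i$ be good. On each path of Lemma 5 that ends in $X_{a_i}\cap K_i$, take the last vertex outside $K_i$. This gives more than $x/L$ distinct vertices of $N(K_i)\setminus X_{a_i}$, all in $Y\cup S_i$. Those in $S_i\setminus S$ lie in $K_S(a_i)$. By (c), at least $x/(2L)$ of them lie in $Y\cup S$.

Since $|Y\cup S|\le\sigma y$, there are a vertex $u$ and a set $I$ of at least $m/(4L\sigma R)$ good indices with $u\in N(K_i)\setminus X_{a_i}$ for all $i\in I$. Let $C_i$ be the $a_i$-component containing $u$. For distinct $i,j\in I$, the connected set $K_i\cup\{u\}$ avoids $X_{a_j}$, so $K_i\subseteq C_j$.

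Lemma 6(2) and (b) now give $|I|\,x/L\le y$. Therefore $L^4\le m\le4L^2\sigma R^2$, contradicting $L\ge100\sigma R$. ∎

**Lemma 9.** There is an absolute constant $c_0$ with the following property. Let $a_1,\dots,a_t\in A$, let $C_i$ be an $a_i$-component, and suppose that each set
$$P_i=\Big(A\cap\bigcap_{j\ne i}C_j\Big)\setminus C_i$$
has density at least $\delta>0$. Then $t\le c_0(R\,\delta^{-1/\gamma})^{18}$.

*Proof.* Give the indices distinct binary labels of length $h=\lceil\log_2t\rceil$. For each position $b$, let $W_b$ be the intersection of $Q$ with all $C_i$ whose label has a $1$ in position $b$. Then $P_i\subseteq W_b$ if the label of $i$ has a $0$ there, and $P_i\cap W_b=\emptyset$ otherwise.

Let $S=\bigcup_b(N(W_b)\cap Q)$. By Lemma 6(1), $|S|\le hy$. Each $S$-cell is contained in or disjoint from each $W_b$, so it meets at most one $P_i$.

Shrink the disjoint sets $P_i$ to the size of the smallest, and apply Lemma 8 to their union. This gives $t\le(100(h+1)R\delta^{-1/\gamma})^9$. Choose $c_0$ so that $(100(h+1))^9\le\sqrt{c_0t}$ for all $t\ge1$. ∎

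## 5. Groups that do not split one another

Put $\kappa=7100$, and fix an integer $R_0\ge\max(10^4,c_0)$.

**Lemma 10.** Let $w\ge\max(R,R_0)$ be an integer with $w^\kappa\le|A|$. There are sets $A_j\subseteq A$ and $Q_j$ with $A_j\subseteq Q_j\subseteq Q$, for $j=1,\dots,w$, such that:

1. $\nu(A_j)\ge w^{-\kappa}$;
2. $|N(Q_j)\cap Q|\le y$;
3. if $l\ne j$ and $a\in A_l$, then $Q_j$ lies in one $a$-component.

The sets $A_j$ are then pairwise disjoint, since $a\in X_a$.

*Proof.* Put $m=w^{640}$ and $\varepsilon=m^{-1/4}=w^{-160}$. We first find groups that split one another only slightly, and then remove the errors.

**Step 1: a partition that is rarely split.** For $a\in A$, let $\pi_a$ be the partition of $A$ induced by the $a$-components and the singletons of $X_a$. For nonempty $P\subseteq A$, put
$$\operatorname{err}(a,P)=1-\max_{C\in\pi_a}\frac{|P\cap C|}{|P|}.$$

Let $\Pi$ be the common refinement of at most $m$ partitions $\pi_a$, and write $\Pi(b)$ for the class of $b$. Apply Lemma 8 with $S$ the union of the corresponding sets $X_a\cap Q$ and with $\sigma=m+1$. Vertices of $A$ in the same $S$-cell are in the same class. So every nonempty $P\subseteq A$ meets a class of density at least
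$$\nu(P)^{1+9/\gamma}\big(100(m+1)R\big)^{-9}\ge\nu(P)^2m^{-10}.$$
Apply this to the union of all classes of density less than $\xi^2m^{-10}$. For a uniformly random $b\in A$ and any $\xi>0$, we get
$$\Pr_b\big[\nu(\Pi(b))<\xi^2m^{-10}\big]<\xi.\tag{5}$$
Hence the entropy $\operatorname{Ent}(\Pi)=\mathbb E_b\ln(1/\nu(\Pi(b)))$ is at most
$$10\ln m+\int_0^\infty e^{-u/2}\,du<\sqrt m .$$

Since $\ln(1/u)\ge1-u$, refining $\Pi$ by $\pi_a$ increases the entropy by at least $\mathbb E_b\operatorname{err}(a,\Pi(b))$. Start from $\{A\}$ and refine as long as this expectation exceeds $m^{-1/2}$ for some $a$. The process stops after fewer than $m$ steps. The final partition $\Pi$ satisfies (5), and by Markov's inequality,
$$\Pr_b[\operatorname{err}(a,\Pi(b))>\varepsilon]\le\varepsilon\quad\text{for every }a\in A.\tag{6}$$

Choose $b_1,\dots,b_w\in A$ independently and uniformly, and put $P_j=\Pi(b_j)$. By (5), (6), Markov's inequality and the union bound, each of the following holds with probability greater than $1/2$:

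- $\nu(P_j)\ge(2w)^{-2}m^{-10}\ge m^{-11}$ for all $j$;
- for all $l\ne j$, at most a $2w^2\varepsilon$ fraction of the vertices $a\in P_l$ have $\operatorname{err}(a,P_j)>\varepsilon$.

Fix an outcome in which both hold. Note that $|P_j|\ge w^{\kappa-7040}\ge2$.

**Step 2: removing the errors for one ordered pair $l\ne j$.** Let
$$B_0=\{a\in P_l:\operatorname{err}(a,P_j)\le\varepsilon\},\qquad W_0=P_j.$$
For $a\in B_0$, the class of $\pi_a$ that contains most of $P_j$ is not a singleton, so it comes from an $a$-component $C_a$. Put $\varepsilon_i=4^{-i}\varepsilon$. We construct decreasing sequences $B_i$ and $W_i$ such that
$$|W_i\setminus C_a|\le\varepsilon_i|P_j|\quad\text{for all }a\in B_i.\tag{7}$$
This holds for $i=0$.

Given $B_i$ and $W_i$, choose $a_1,\dots,a_q\in B_i$ independently and uniformly, where $q=\varepsilon_i^{-1/2}$ is an integer. Put $W_{i+1}=W_i\cap C_{a_1}\cap\dots\cap C_{a_q}$. By (7), this removes at most $\varepsilon_i^{1/2}|P_j|$ vertices. Let $B_{i+1}$ consist of those $a\in B_i$ with $|W_{i+1}\setminus C_a|\le\varepsilon_{i+1}|P_j|$.

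To bound the loss in $B_i$, draw one more sample $a_{q+1}$. Call an index $h\le q+1$ *heavy* if more than $\varepsilon_{i+1}|P_j|$ vertices of $W_i$ lie outside $C_{a_h}$ but inside the other $q$ sampled components. Apply Lemma 9 to the heavy indices, with $\delta=\varepsilon_{i+1}m^{-11}\ge\varepsilon_i^{46}$. Their number is at most
$$c_0w^{18}\varepsilon_i^{-828/\gamma}\le w^{20}\varepsilon_i^{-1/8}\le\varepsilon_i^{-1/4}.$$
By symmetry, index $q+1$ is heavy with probability at most $\varepsilon_i^{-1/4}/(q+1)\le\varepsilon_i^{1/4}$. It is heavy exactly when $a_{q+1}\notin B_{i+1}$. So we can fix $a_1,\dots,a_q$ with $|B_i\setminus B_{i+1}|\le\varepsilon_i^{1/4}|B_i|$.

Stop when $\varepsilon_i|P_j|<1$. Then (7) says that $W_i\subseteq C_a$ for all $a\in B_i$. The fractions removed from $P_l$ and from $P_j$ are each at most
$$2w^2\varepsilon+\sum_{i\ge0}\varepsilon_i^{1/4}\le5w^{-40}.$$

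**Step 3: all pairs.** Run Step 2 separately for every ordered pair. Let $A_j$ consist of the vertices of $P_j$ that survive all $2(w-1)$ runs involving $j$. Then $\nu(A_j)\ge m^{-11}/2\ge w^{-\kappa}$.

For each $a\in\bigcup_{l\ne j}A_l$, one $a$-component contains $A_j$. Let $Q_j$ be the intersection of $Q$ with all these components. Property 3 holds by construction, and property 2 follows from Lemma 6(1). ∎

## 6. The boundary is comparable to the cuts

**Lemma 11.** $R\le R_0$.

*Proof.* Suppose $R>R_0$. By (3) and (4), every $W\subseteq Q$ with $|N(W)\cap Q|\le y$ satisfies
$$\nu\big(\{a\in A\cap W:|X_a\cap W|\le x/R\}\big)\le(2R^{-16})^\gamma\le R^{-\gamma}.\tag{8}$$
We will construct a set $W$ that violates (8).

**Step 1: a region whose boundary meets each cut in few vertices.** Apply Lemma 10 with $w=\lceil R\rceil^3$. This is allowed by (2), since $w\le y^3$. Let
$$A'_j=\{a\in A_j:|X_a\cap Q_j|>x/R\}.$$
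Since $w\le R^4$, (8) gives $\nu(A'_j)\ge R^{-4\kappa}-R^{-\gamma}\ge R^{-5\kappa}$.

Fix $u\in Y$, and let $I=\{j:u\in\partial_{A'_j}Q_j\}$. For $j\in I$, choose $a_j\in A'_j$ with $u\notin X_{a_j}$, and let $C_j$ be the $a_j$-component containing $u$. For distinct $j,l\in I$, the set $Q_j$ lies in one $a_l$-component and contains a neighbor of $u$. So $Q_j\subseteq C_l$. Lemma 6(2) gives $|I|\,x/R\le y$, that is, $|I|\le R^2$.

By averaging, some $j$ satisfies $|Y\cap\partial_{A'_j}Q_j|\le yR^2/w\le x$. Fix this $j$ and put $P=A'_j$. For $U\subseteq Q_j$ we have $(\partial_PU)\setminus Q\subseteq Y\cap\partial_PQ_j$. Therefore
$$|X_a\cap(U\cup\partial_PU)|\le2x\quad\text{for all }a\in P.\tag{9}$$

**Step 2: a subregion whose boundary cannot be split.** Among all $U\subseteq Q_j$ that meet $P$, choose one maximizing
$$\lambda=\frac{|P\cap U|}{|\partial_PU|^2}.$$
The denominator is nonzero by Lemma 5. Comparing with $Q_j$ and using (2), we get $\lambda\ge|P|/(2y)^2\ge1$.

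Put $z=|\partial_PU|$ and $P'=P\cap U$. Since $\partial_{P'}U\subseteq\partial_PU$, (3) gives
$$R^{-5\kappa}\Big(\frac z{2y}\Big)^2\le\nu(P')\le\Big(\frac zy\Big)^\gamma.$$
It follows that $z/y\ge R^{-1/2}$. Hence $z\ge100x$ and $\nu(P')\ge R^{-6\kappa}$.

Fix $a\in P$. By (9), every union $V_1$ of $a$-components satisfies
$$|\partial_P(U\cap V_1)|\le|V_1\cap\partial_PU|+2x.\tag{10}$$
We claim that some $a$-component $C_a$ satisfies
$$|\partial_PU\setminus(C_a\cup X_a)|<10x.\tag{11}$$

Suppose not. At least $98x$ vertices of $\partial_PU$ lie outside $X_a$. So the $a$-components can be divided into two groups, with unions $V_1,V_2$, such that $z_i=|V_i\cap\partial_PU|\ge10x$ for both $i$. Indeed, let $V_1$ be a single component if one reaches this threshold, and otherwise add components until the threshold is first reached.

Now $2z_1z_2\ge10x(z_1+z_2)$, so
$$(z_1+2x)^2+(z_2+2x)^2\le z^2-6x(z_1+z_2)+8x^2\le z^2-112x^2.$$
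By (10) and the choice of $U$,
$$\lambda z^2=|P'|\le x+\lambda(z^2-112x^2).$$
This is impossible because $\lambda\ge1$, which proves (11).

Apply (10) and (3) to $U\setminus(C_a\cup X_a)$. Together with (2), this gives
$$\nu(P'\setminus C_a)\le(12/R)^\gamma+x/|A|\le R^{-\gamma/2}.\tag{12}$$

**Step 3: intersecting the components $C_a$.** Choose $a_1,\dots,a_q,b\in P'$ independently and uniformly, where $q=\lceil4R^2\rceil$. Put $W=Q\cap C_{a_1}\cap\dots\cap C_{a_q}$. By Lemma 6(2) and symmetry,
$$\mathbb E|X_b\cap W|\le\frac y{q+1}\le\frac x{4R}.$$
Fix $a_1,\dots,a_q$ so that at least three quarters of the vertices $b\in P'$ satisfy $|X_b\cap W|\le x/R$. By (12), $\nu(P'\setminus W)\le qR^{-\gamma/2}\le\nu(P')/4$.

So the set in (8) has density at least $R^{-6\kappa}/2>R^{-\gamma}$. Since $|N(W)\cap Q|\le y$ by Lemma 6(1), this contradicts (8). ∎

## 7. Reducing the potential

We now fix the remaining constants, in this order:
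$$J=4R_0,\qquad s=16R_0^2(J+1)^2,\qquad n_0=(400R_0)^9,$$
$$w=(2n_0)^s,\qquad\eta=\frac{w^{-\kappa}2^{-w}}{J+1}.$$
Finally, choose $\gamma\ge10^6$ with $2^\gamma\ge4s/\eta$. In particular, $w^\kappa\le2^\gamma\le|A|$.

The next lemma shows that some pin can be discarded at only a constant-factor cost in the potential.

**Lemma 12.** Some index $i^*$ satisfies $\rho_{i^*}\ge y/(2R_0)$.

*Proof.* Choose $a\in A$ with $|X_a\cap Q|=x$. Let $C_i$ be the $a$-component containing $F_i$, with $C_i=\emptyset$ if $F_i=\emptyset$. These sets are disjoint. So by Lemma 11, some $i$ satisfies $|C_i\cap Y|\le y/J\le x/4$. Put
$$S=(X_a\setminus Q)\cup(T\cap C_i),\qquad B=C_i\cap Y.$$

Consider a path from $T$ to $\widehat F_i$ that avoids $S$. View it as a walk in $G$ by identifying $v^\circ$ with $v$. The walk starts outside $C_i$ and ends in $C_i\setminus Q$. So it meets $X_a$, and it does so only inside $Q$. The vertex following its last vertex in $Q$ therefore lies in $C_i\cap N(Q)=B$. Thus the path meets $\widehat B$.

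By (M), and since $D\subseteq S$, the set $S\cup\widehat B$ spans $\widehat F_i\cup D$. By Lemma 5, $\operatorname{rk}(X_a\cap Q\mid S)=x$. Hence
$$\rho_i\ge\operatorname{rk}(X_a\cap Q\mid S\cup\widehat B)\ge x-2|B|\ge\frac x2\ge\frac y{2R_0}.\qquad∎$$

### Proof of Theorem 2

Apply Lemma 10 with this $w$, and shrink the sets $A_j$ to the size of the smallest.

**Ordering some of the groups.** Start with $I=\{1,\dots,w\}$ and perform $s$ rounds of the following procedure.

Select any $j\in I$ and remove it from $I$. For each $a\in A_j$, apply Lemma 8 with $S=X_a\cap Q$, $\sigma=2$ and $P=\bigcup_{l\in I}A_l$. Here $\nu(P)^{-1/\gamma}\le2$, so $L\le400R_0$. Thus some $S$-cell meets at least $|I|/n_0$ of the sets $A_l$ with $l\in I$. By Lemma 10(3), this cell lies in an $a$-component $C_a$ that contains all the corresponding sets $Q_l$.

Record two things for $a$:

- the set $\{l\in I:Q_l\subseteq C_a\}$;
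- its *type*, which is the index of the nonempty pin contained in $C_a$, or $0$ if there is none.

There are at most $2^w(J+1)$ possible records. Let $A'_j$ consist of the vertices with the most frequent record, so that $\nu(A'_j)\ge\eta$. Replace $I$ by the recorded set.

Each round divides $|I|$ by at most $2n_0$, so all $s$ rounds can be performed. Rename the selected indices $1,\dots,s$ in order of selection, and put $U_j=Q_{j+1}\cup\dots\cup Q_s$. Then
$$U_j\subseteq C_a\quad\text{for all }a\in A'_j.\tag{13}$$

**Finding a group of small relative rank.** At least $s/(J+1)$ of the sets $A'_j$ have the same type. If this type is $i\ge1$, put $F=F_i$. If it is $0$, put $i=i^*$ and $F=\emptyset$. In both cases
$$\operatorname{rk}(\widehat Q\mid\widehat F\cup D)\le2R_0\rho_i,$$
where the second case uses (1) and Lemma 12. By telescoping,
$$\sum_{j=1}^s\operatorname{rk}(\widehat Q_j\mid\widehat U_j\cup\widehat F\cup D)=\operatorname{rk}\Big(\bigcup_{j=1}^s\widehat Q_j\ \Big|\ \widehat F\cup D\Big)\le2R_0\rho_i.$$
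So some $j$ of the chosen type satisfies
$$\operatorname{rk}(\widehat Q_j\mid\widehat U_j\cup\widehat F\cup D)\le\frac{2R_0(J+1)}s\,\rho_i.\tag{14}$$

**A better configuration.** Put
$$Q^*=Q_j\setminus N[U_j],\qquad A^*=A'_j\cap Q^*,\qquad F_i^*=F\cup U_j,$$
and keep the other pins.

By (13), $A'_j$ is disjoint from $U_j$. So $A'_j\setminus A^*\subseteq N(U_j)\cap Q$. By Lemma 10(2) and (2), this set has size at most $sy\le s2^{1-\gamma}|A|\le\eta|A|/2$. Hence $|A^*|\ge\eta|A|/2$.

For each $a\in A^*$, the new pin lies in $C_a$, and $C_a$ contains none of the other nonempty pins. All pins avoid $Q^*$. So we have a configuration. Denote its potential by $\Phi^*$.

Since $N(Q^*)\subseteq N(Q_j)\cup N(U_j)$, its parameter $y$ is at most $(s+1)y$, by (4). Its parameter $\rho_i$ is bounded by (14). Neither $x$ nor any other $\rho_l$ increases. Therefore
$$\frac{\Phi^*}\Phi\le(s+1)\Big(\frac{2R_0(J+1)}s\Big)^2\le\frac12.$$
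The ratio $|A|/\Phi^\gamma$ has increased by a factor of at least $(\eta/2)2^\gamma>1$. This contradicts its maximality, and proves Theorem 2 with $\alpha=(17+2J)\gamma$. ∎

## 8. Linear dependence on $k$, and the algorithm

For $Q\subseteq V\setminus T$, the *subinstance at $Q$* is the graph $G[N[Q]]$ with terminal set $N(Q)$.

**Lemma 13.** If $v\in Q$ is $c$-essential in $(G,T)$, then it is $c$-essential in the subinstance at $Q$.

*Proof.* Let $\mathcal R$ witness that $v$ is $c$-essential, and let $X$ be a minimum multicut for $\mathcal R$. Put $G'=G[N[Q]]$ and $X_0=X\cap N[Q]$. Let $\mathcal R'$ consist of all pairs in $N(Q)\times N(Q)$ that are not joined by a path in $G'-X_0$. Let $X'$ be any minimum multicut for $\mathcal R'$ in $G'$. Then $|X'|\le|X_0|\le c$ and $X\cap N(Q)\subseteq X'$.

Consider a path between terminals that avoids $X''=(X\setminus X_0)\cup X'$. It avoids $X\setminus Q$. Each of its passages through $Q$ joins two vertices of $N(Q)$ in $G'-X'$, so that passage can be rerouted in $G'-X_0$. The ends of the path are therefore connected in $G-X$.

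Thus $X''$ is a minimum multicut for $\mathcal R$. It contains $v$, so $v\in X'$. ∎

We use two standard results of Marx [9] and Chen, Liu and Lu [2]. See also [5, Chapter 8].

- **Multiway cut.** Given a set of undeletable vertices, one can find a minimum vertex set separating them pairwise, or decide that none has size at most $c$, in time $4^cn^{O(1)}$.
- **Important separators.** Given $S'\subseteq V$ and $t\notin S'$, consider the connected sets $U\ni t$ with $|N(U)|\le c$ and $N[U]\cap S'=\emptyset$. In time $4^cn^{O(1)}$ one can list at most $4^c$ of them so that every such set is contained in a listed one.

**Lemma 14.** In time $c^{O(c)}n^{O(1)}$ one can compute a set of $k\,c^{O(1)}$ vertices that contains all $c$-essential vertices.

*Proof.* The algorithm is recursive.

**Base case: $k\le9c$.** We compute the $c$-essential vertices exactly. By Theorem 2, there are at most $k^\alpha$.

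A witnessing request set can be enlarged to the set of all terminal pairs separated by one of its minimum multicuts, and it remains a witness. The enlarged set is described by a set $T_0$ of terminals that must be deleted and a partition of $T\setminus T_0$. There are $c^{O(c)}$ such descriptions. Each becomes a multiway cut instance after deleting $T_0$ and joining a new undeletable vertex to all terminals of each part. To test a vertex $v$, replace it by $c+1$ twins and check whether an optimum that was at most $c$ increases.

**Regions.** Suppose $k>9c$. Fix $S\subseteq T$ with $|S|=9c$. For every $S'\subseteq S$ of size $4c$ and every $t\in T\setminus S'$, compute the list given by important separators. Call the listed sets *regions*.

Let $|X|\le c$. A component $C$ of $G-X$ with $|S\setminus(C\cup X)|<4c$ contains more than $4c$ vertices of $S$, so there is at most one such component. Every other component that contains a terminal lies in a region.

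**Case 1: some region $U$ contains at least $4c$ terminals.** Then $V\setminus N[U]$ also contains at least $4c$ terminals. Recurse on the subinstances at $U\setminus T$ and at $V\setminus(N[U]\cup T)$. Return their outputs together with $N(U)$. This is correct by Lemma 13.

**Case 2: every region contains fewer than $4c$ terminals.** For each region $U$, the subinstance at $U\setminus T$ has fewer than $5c$ terminals. Start with $M=V\setminus T$. For each region $U$, remove from $M$ the vertices of $U\setminus T$ that are not $c$-essential in this subinstance. Then $M$ still contains every $c$-essential vertex of $G$, and it has at most $(5c)^\alpha$ vertices in each region.

Put $d=c+(c+1)(5c)^\alpha$. For $i=1,\dots,d$, let $I_i$ be a maximal independent subset of
$$\{v^\circ:v\in M\}\setminus(I_1\cup\dots\cup I_{i-1}).$$
Return the at most $dk$ vertices whose copies were chosen.

To prove correctness, let $a$ be $c$-essential, with a witnessing multicut $X$ of size at most $c$. Apply Lemma 5 with $C$ the exceptional component above, or with $C=\emptyset$ if there is none. Let $B$ be the union of the components of $G-X$ met by the paths. There are at most $c+1$ of these. Each contains a terminal and differs from $C$, so each lies in a region. Hence $|M\cap(B\cup X)|\le d$.

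By (M), the set $X\cup(T\setminus B)$ spans $v^\circ$ for every $v\notin B\cup X$. The paths of Lemma 5, together with trivial paths at $T\setminus(B\cup X)$, show that it does not span $a^\circ$. If $a^\circ$ were never chosen, every $I_i$ would span it. Each $I_i$ would then contain the copy of a vertex of $M\cap(B\cup X)$. Together with $a$, this gives $d+1$ such vertices, a contradiction.

**Size and time.** Put $\mu(k)=\max(1,k-3c)$ and $\Lambda=(9c)^\alpha+2d$. A call that does not recurse returns at most $\Lambda\mu(k)$ vertices.

In Case 1, let the two sides contain $k_1,k_2\ge4c$ terminals. The subinstances have at most $k_1+c$ and $k_2+c$ terminals, and
$$\mu(k_1+c)+\mu(k_2+c)=k_1+k_2-4c\le\mu(k)-c.$$
By induction, there are at most $\mu(k)$ calls, and the output has size at most $\Lambda\mu(k)$. ∎

**Proof of Theorem 3.** Start with $Z=\Delta$. Form $G_Z$ by replacing each vertex outside $Z$ with $c+1$ twins. All twins of a terminal are terminals, and each request is imposed on all corresponding twins. A set of at most $c$ vertices is a multicut in $G_Z$ exactly when its intersection with $Z$ is a multicut in $G$.

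Apply Lemma 14 to $G_Z$, which has at most $(c+1)k$ terminals. Suppose some $v\in Z\setminus T$ is not in the output. Then $v$ is not $c$-essential, so removing $v$ from $Z$ preserves every optimum that is at most $c$. Remove one such vertex and repeat. After at most $n$ rounds no such vertex remains, and $|Z|\le k\,c^{O(1)}$. ∎

**Proof of Theorem 1.** Apply Theorem 3 to the incidence graph of $H$, with $\Delta$ the set of hyperedges. Contract all hyperedges outside $Z$. The multicuts of the result are exactly the multicuts of $H$ contained in $Z$, so all values up to $c$ are preserved. If we apply this to a minimal network, no hyperedge can lie outside $Z$. This gives the last assertion. ∎

**Proof of Corollary 4.** For vertex cuts, $T$ itself is always a multicut. Apply Theorem 3 with $\Delta=V$ and $c=\max(2,k)$. Replace each component of $G-(Z\cup T)$ by a clique on its neighborhood. The multicuts of the resulting graph are exactly the multicuts of $G$ contained in $Z\cup T$.

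For edge cuts, every minimum multicut has size at most $\tau$, and at most $\tau$ terminals are not isolated. Set the isolated terminals aside and apply Theorem 1 with $c=\max(2,\tau)$. ∎

**Remark.** The algorithm of Cho and Oh [3] repeatedly computes minimal networks on the pieces of an expander decomposition [10]. Its size analysis uses the bound for minimal networks as a black box. With Theorem 1, their recurrence for the number of hyperedges after round $i$ becomes $m_i\le k\,c^{O(1)}+m_{i-1}/2$. Their algorithm, unchanged, therefore also returns $k\,c^{O(1)}$ hyperedges.
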